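\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bK}{\overline{K}}
\newcommand{\bH}{\overline{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\DeclareMathOperator{\GammaL}{\Gamma L}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSU}{PSU}
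\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}

\begin{document}

\title[Closure numbers and total 3-closure]{Closure numbers of projective special linear groups and total 3-closure for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closure number of a finite group is the least $k$ for which all of its faithful permutation representations are $k$-closed. We determine the closure number of every simple group $\PSL_n(q)$. In particular, $\PSL_n(2)$ is totally $3$-closed for all $n\geq5$, which settles the family left open by Gong, Yang, and Zeng. We also classify the totally $3$-closed finite simple classical groups. Besides the linear examples, they are $\PSU_3(q)$ with $q\neq2,5$, and $\PSp_6(p)$ and $\PSp_{10}(p)$ with $p$ an odd prime.
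\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a permutation group on a finite set $\Omega$. Following Wielandt \cite{W}, the permutations of $\Omega$ that preserve each $G$-orbit on $\Omega^k$ form the $k$-closure $G^{(k),\Omega}$, and the action is $k$-closed when this group equals $G$. An abstract finite group is totally $k$-closed if all of its faithful actions are $k$-closed. Its closure number $k(G)$ is the smallest $k$ with this property.

Arezoomand, Iranmanesh, Praeger, and Tracey \cite{AIPT} showed that $k(G)\geq3$ for every simple group of Lie type, and asked for a list of those with $k(G)=3$. The existence of such a group is Problem~20.2 of the Kourovka Notebook \cite{Kou}. Freedman, Giudici, and Praeger \cite{FGP} proved that $k(A_n)=n-1$, and that $k(\PSL_n(q))\leq n+2$ if $\PSL_n(q)$ is not an alternating group, with the bound $n+1$ when $q=2$.

The first examples are due to Gong, Yang, and Zeng \cite{GYZ}. They proved that, apart possibly from the groups $\PSL_n(2)$ with $n\geq5$, the totally $3$-closed simple groups $\PSL_n(q)$ are $\PSL_2(p)$ for primes $p\geq7$ and $\PSL_3(p)$ for primes $p\not\equiv1\pmod3$. Their work also gives $k(\PSL_n(q))\geq n$ for $n\geq4$ and $q>2$.

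We settle the remaining family and strengthen their theorem in two ways. First, we compute the closure number for all $n$ and $q$.

\begin{theorem}\label{main}
Let $G=\PSL_n(q)$ be nonabelian simple.
\begin{enumerate}
\item[\textup{(1)}] If $q=2$, then $k(G)=3$, except that $k(\PSL_4(2))=7$.
\item[\textup{(2)}] Let $n\geq3$ and $q>2$. Then $k(G)=n+1$ if $\gcd(n,q-1)>1$, or if $n=3$ and $q$ is not prime. Otherwise $k(G)=n$.
\item[\textup{(3)}] If $n=2$, then $k(G)=3$ if $q\geq7$ is prime, $k(G)=5$ if $q=9$, and $k(G)=4$ otherwise.
\end{enumerate}
\end{theorem}

Second, we answer the question of \cite{AIPT} for all classical groups.

\begin{theorem}\label{classical}
A finite simple classical group is totally $3$-closed if and only if it is isomorphic to one of the following, where $p$ is a prime:
\begin{enumerate}
\item[\textup{(1)}] $\PSL_2(p)$ with $p\geq7$, or $\PSL_3(p)$ with $p\not\equiv1\pmod 3$;
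\item[\textup{(2)}] $\PSL_n(2)$ with $n\geq5$;
\item[\textup{(3)}] $\PSU_3(q)$ with $q$ a prime power and $q\neq2,5$;
\item[\textup{(4)}] $\PSp_6(p)$ or $\PSp_{10}(p)$ with $p$ odd.
\end{enumerate}
\end{theorem}

\begin{remark}
We quote the total $3$-closure of the groups in Theorem~\ref{classical}(1) from \cite{GYZ}. Theorem~\ref{main}(3) and the value for $\PSL_4(2)\cong A_8$ follow at once from \cite{FGP,GYZ}. We do not treat the exceptional groups of Lie type. Our proofs involve no new machine computation, but several quoted results depend on the classification of the finite simple groups.
\end{remark}

The proofs avoid any enumeration of nonmaximal subgroups. Once primitive actions and factorizations are dealt with, a subgroup $H$ that is maximal subject to $G/H$ not being $k$-closed has a unique minimal overgroup $K$. Moreover, $H$ and $K$ have the same orbits on $(G/K)^{k-1}$. This condition depends only on the permutation character of $G/K$. If $K$ lies in a parabolic subgroup, Harish-Chandra theory therefore lets us replace that subgroup by any other with the same Levi factor, and the problem reduces to linear algebra in the Levi factor.

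The negative results come from outer automorphisms and from double covers. For $\PSp_{2m}(p)$ with $m\geq2$, the relevant double cover gives an obstruction unless $m=3$ or $5$. This accounts for part~(4) of Theorem~\ref{classical}.

Section~\ref{sec:prelim} contains the reduction and the results we quote. Sections~\ref{sec:large} and~\ref{sec:two} deal with $\PSL_n(q)$ for $q>2$ and $q=2$. Sections~\ref{sec:unitary} and~\ref{sec:sp} deal with the unitary and symplectic examples. Section~\ref{sec:negative} gives the obstructions and completes both proofs.

\section{Definitions and the general reduction}\label{sec:prelim}

Throughout, $G$ is a finite nonabelian simple group and $k\geq3$. We write $b(G,M)$ for the base size of $G$ on $G/M$. Maximal subgroups of low-dimensional classical groups are taken from \cite[Chapter~8]{BHR}, and facts about individual small groups from \cite{Atlas}.

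\begin{definition}
A pair of subgroups $H<K<G$ is \emph{$k$-critical} if every subgroup properly containing $H$ contains $K$, and the kernel $N$ of the action of $G^{(k),G/H}$ on the fibers of $G/H\to G/K$ is nontrivial.

For such a pair, $\Delta=K/H$ denotes the fiber stabilized by $K$. A subgroup $D\leq G$ \emph{covers} if $K\cap D$ is transitive on $\Delta$. A $G$-set is \emph{admissible} if every irreducible constituent of its permutation character occurs in $1_K^G$.
\end{definition}

The next proposition builds on the two-orbit criterion of \cite{GYZ} and on the study of kernels on block systems in \cite{AIPT,FGP}.

\begin{proposition}\label{prop:reduction}
If $G$ is not totally $k$-closed, then one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] Some primitive action of $G$ is not $k$-closed.
\item[\textup{(b)}] There are maximal subgroups $M_1,M_2$ such that $M_i$ has the same orbits as $G$ on $(G/M_j)^2$ whenever $\{i,j\}=\{1,2\}$.
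\item[\textup{(c)}] There is a $k$-critical pair.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (a) and (b) fail. Let $M_1,M_2$ be proper subgroups whose coset actions are $k$-closed. The $k$-closure on $G/M_1\sqcup G/M_2$ lies between the diagonal subgroup and $G\times G$, so it is one of these two groups. If it is $G\times G$, then mixed triples show that $M_1,M_2$ have the orbit property in (b), and this property passes to maximal overgroups. Hence the union is $k$-closed.

It follows that if all nontrivial transitive actions were $k$-closed, then all faithful actions would be. So we may choose $H<G$ maximal subject to $X=G^{(k),G/H}\neq G$. It is not a maximal subgroup. For $H<M<G$, the group $X$ permutes the fibers over $G/M$ and induces $G$ on them. By the first paragraph, the resulting homomorphism $X\to G$ does not depend on $M$. Its kernel is nontrivial and fixes every fiber over $G/K$, where $K$ is the intersection of all such $M$. Thus $K\neq H$, and $(H,K)$ is $k$-critical.
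\end{proof}

\begin{lemma}\label{lem:cover}
Let $(H,K)$ be $k$-critical.
\begin{enumerate}
\item[\textup{(i)}] The stabilizer of any $k-1$ points of admissible $G$-sets covers. In particular, $b(G,M)>k$ whenever $K\leq M<G$.
\item[\textup{(ii)}] A subgroup normalized by $H$ either lies in $H$ or covers.
\item[\textup{(iii)}] If $D$ covers and $R\leq H$ is normal in $D$, then $R$ acts trivially on $\Delta$, and $|\Delta|$ divides $|D:R|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $N^\Delta$ is nontrivial and is normalized by the primitive group $K^\Delta$, so it is transitive. Match an element of $N$ by an element of $G$ on a point of $\Delta$ and $k-1$ further points. This shows that $K=HK_y$ for all $y\in(G/K)^{k-1}$. Equivalently, $H$ and $K$ have the same fixed vectors in $\CC[G/K]^{\otimes(k-1)}$. The last property passes to direct sums and submodules, and hence to the permutation module of a product of $k-1$ admissible sets. This proves (i).

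If $H$ normalizes $R\nleq H$, then $K\leq HR$, so $K=H(K\cap R)$. This proves (ii). For (iii), a normal subgroup of a transitive group that fixes one point fixes all points.
\end{proof}

\begin{lemma}\label{lem:levi}
Let $G$ be of Lie type in characteristic $p$, and let $(H,K)$ be $k$-critical. Suppose that $K$ lies in a parabolic subgroup $P=QL$ with unipotent radical $Q$ and Levi factor $L$. Put $\bK=KQ\cap L$ and $\bH=HQ\cap L$.
\begin{enumerate}
\item[\textup{(i)}] Either $Q\leq H$, or $Q$ covers, $\bH=\bK$, and $|\Delta|$ is a power of $p$.
\item[\textup{(ii)}] Let $Q_1L$ be any parabolic subgroup with Levi factor $L$. Then $G/Q_1\bK$ is admissible, and for all $a,b\in L$ and $u\in Q_1$ the following group covers:
\[\bK\cap\bK^a\cap\bK^b\cap C_L(u).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:cover}(ii). The permutation character of $G/Q_1\bK$ is Harish-Chandra induced from $1_{\bK}^L$, so it does not depend on $Q_1$ \cite[Chapter~6]{DM}. For $Q_1=Q$ it is contained in $1_K^G$. This proves admissibility.

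Let $Q^-$ and $Q_1^-$ be the radicals opposite to $Q$ and $Q_1$. By Lemma~\ref{lem:cover}(i), the group $K\cap Q^-\bK^a\cap(Q_1^-\bK^b)^u$ is transitive on $\Delta$. An element $x$ of this group lies in $P\cap Q^-L=L$, and hence in $\bK\cap\bK^a$. Also $uxu^{-1}\in Q_1x\cap Q_1^-L=\{x\}$. So $x$ commutes with $u$ and lies in $\bK^b$.
\end{proof}

We often use the standard fact that the $\PGammaL_n(q)$-module spanned over $\CC$ by the $i$-subspaces embeds in the one spanned by the $j$-subspaces when $i\leq j\leq n-i$. In the next lemma, points of a unitary space are isotropic.

\begin{lemma}\label{lem:known}
Let $G$ be $\PSL_n(q)$ with $n\geq3$ and $(n,q)\neq(3,2),(4,2)$, or $\PSU_3(q)$, or $\PSp_{2m}(p)$ with $m\geq3$ and $p$ an odd prime.
\begin{enumerate}
\item[\textup{(i)}] No proper subgroup has the same orbits as $G$ on ordered pairs of projective points. This also holds for $\PSp_4(p)$.
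\item[\textup{(ii)}] Alternative \textup{(b)} of Proposition~\ref{prop:reduction} does not occur.
\item[\textup{(iii)}] The $k$-closure $X$ of a primitive action of $G$ lies in $\Aut(G)$. It equals $G$ if the stabilizer in $X$ of some $k$-tuple lies in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For linear groups, (i) is \cite[Theorem~I]{CK}. A $2$-transitive subgroup of $\PSU_3(q)$ contains a Sylow subgroup in the defining characteristic and is not parabolic, so it is the whole group. By \cite[Theorem~A]{LPS90}, a maximal subgroup of $\PSp_{2m}(p)$, $m\geq2$, that is transitive on points is of extension field type, or is $2^4{:}A_5<\PSp_4(3)$ or $\PSL_2(13)<\PSp_6(3)$. The first kind is imprimitive on points, and the other two have order not divisible by the subdegree $p^{2m-1}$.

In alternative (b) we have $G=M_1M_2$. By \cite[Theorem~A]{LPS90}, one factor is the stabilizer of a point or, in the linear case, of a subspace. The other factor then contradicts (i), by the module argument of Lemma~\ref{lem:cover}.

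If a primitive action is not $2$-transitive, then its $2$-closure has socle $G$, since none of our groups is an exception in \cite[Theorem~1]{LPS88}. In the $2$-transitive actions, $X$ preserves collinearity in the projective space or the unital. So $X\leq\Aut(G)$ by the fundamental theorem of projective geometry or by \cite{ON}. Finally, $X=X_tG$ for every $k$-tuple $t$.
\end{proof}

We also quote the following bounds. Here $\fpr(x)$ is the proportion of points fixed by $x$, and $\mathcal C_6$ and $\mathcal S$ are Aschbacher classes.

\begin{proposition}\label{prop:quoted}
Let $X$ be almost simple with classical socle $G$, acting primitively with an irreducible point stabilizer $M$. Let $p$ denote an odd prime.
\begin{enumerate}
\item[\textup{(i)}] If $G=\PSL_n(q)$ with $n\geq3$ and $q>2$, then $b(X,M)\leq4$, unless $n=4$ and $M$ has type $\Sp_4(q)$.
\item[\textup{(ii)}] We have $b(X,M)\leq3$ in each of these cases:
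\begin{itemize}
\item $G=\PSU_3(q)$ with $q\neq5$, unless $q=3$ and $M$ has type $\PSL_2(7)$;
\item $G=\PSL_m(p)$ and $X\leq\PGL_m(p)$, with $m\in\{3,5\}$;
\item $X=\PSp_4(p)$ with $p\geq5$, and $M\in\mathcal C_6\cup\mathcal S$;
\item $G=\PSp_6(p)$ or $\PSp_{10}(p)$, and $M\in\mathcal S$.
\end{itemize}
\item[\textup{(iii)}] Let $G=\PSL_d(2)$ with $d\geq8$, or $G=\PSp_d(p)$ with $d=8$. Unless $M$ has type $\Sp_d(2)$, $\Sp_4(p)\wr S_2$, or $\Sp_4(p^2)$, every $x\in X$ of prime order satisfies $\fpr(x)<|x^G|^{-1/2+1/d}$.
\end{enumerate}
\end{proposition}

Part (i) and the first three cases of (ii) come from \cite[Theorem~1.1 and Proposition~4.1]{B07}; see also \cite{B21,BGS}. The last case of (ii) is from \cite{BGS}, and (iii) is from \cite[Theorem~1]{Bfpr}.

Finally, we use the counting method of Liebeck and Shalev \cite{LS}. The probability that three random points of $X/M$ do not form a base is at most
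\begin{equation}\label{eq:count}
\sum_C\frac{|C|\fpr(C)^3}{r_C-1}=\sum_C\frac{|C\cap M|^3}{(r_C-1)|C|^2},
\end{equation}
where $C$ runs over the $G$-classes of elements of prime order $r_C$ in $X$.

\section{The groups $\PSL_n(q)$ with $q>2$}\label{sec:large}

In this section $G=\PSL(V)=\PSL_n(q)$ with $n\geq3$ and $q>2$. We assume that either $k=n+1$, or $k=n\geq4$ and $\gcd(n,q-1)=1$. In both cases $k\geq4$.

\begin{lemma}\label{lem:subspace}
The action of $G$ on $j$-subspaces is $k$-closed for $0<j<n$. The corresponding actions of $\PSL_n(2)$, $n\geq5$, are $3$-closed.
\end{lemma}

\begin{proof}
The closure $X$ lies in $\Aut(G)$. If $X\nleq\PGammaL(V)$, then $n=2j$. A duality sends three $j$-spaces that share a $(j-1)$-space and span a $(j+2)$-space to three that span a $(j+1)$-space. Hence $X\leq\PGammaL(V)$, which settles $q=2$.

By the module argument of Lemma~\ref{lem:cover}, $X$ and $G$ have the same orbits on $k$-tuples of points. Cross ratios give $X\leq\PGL(V)$. If $k=n$, this group is $G$. If $k=n+1$, a projective frame has trivial stabilizer in $X$.
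\end{proof}

\begin{lemma}\label{lem:irred-large}
Let $M$ be an irreducible maximal subgroup of $G$. Then $G/M$ is $k$-closed, and no $k$-critical pair has $K\leq M$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:quoted}(i), we may assume that $n=4$ and $M$ has type $\Sp_4(q)$. Then $G=\mathrm P\Omega_6^+(q)$ acts on the points $\la v\ra$ with $s(v)=1$, for a suitable quadratic form $s$ with polar form $B$. The invariant $B(x,y)^2/s(x)s(y)$ of pairs takes every square value, so the closure contains no element involving a field automorphism. Write the orthogonal space as $\la e_1,f_1\ra\perp\la e_2,f_2\ra\perp\Pi$, with hyperbolic pairs $e_i,f_i$ and $v\in\Pi$.

Let $q$ be odd, and take $w\in\Pi\cap v^\perp$ with $s(w)=-1$. The five vectors
\[v,\quad v+e_1,\quad v+e_2,\quad v+f_2,\quad v+w+e_2+f_2\]
have $s=1$ and span $e_1^\perp$, and none is orthogonal to $v$. A similarity fixing the five points is scalar on $e_1^\perp$, and hence is scalar. Since $k=5$, both assertions follow.

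Let $q$ be even, so that $k=4$ and the closure lies in $\Or_6^+(q)$. Take a second nonsingular point $\la v'\ra$ of $\Pi$. The stabilizer in $\Or_6^+(q)$ of the points spanned by $v,v',v+e_1,v+e_2$ fixes $\la e_1,e_2\ra^\perp$ pointwise. It is a root subgroup of $G$ of order $q$, so $G/M$ is $4$-closed. Four points spanning a nondegenerate $4$-space have stabilizer $\Omega_2^\pm(q)$ in $G$, of odd order. If $K\leq M$, then $|\Delta|$ would divide both orders.
\end{proof}

\begin{theorem}\label{thm:large}
The group $G$ is totally $k$-closed.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction} and Lemmas~\ref{lem:known}, \ref{lem:subspace}, and~\ref{lem:irred-large}, it remains to exclude a $k$-critical pair in which $K$ fixes a subspace $A$ of dimension $a$, with $0<a<n$. The set of points is admissible.

If $k=n+1$, choose a basis such that $A$ is spanned by the vectors $e_i+e_{a+1}+\dots+e_n$ with $i\leq a$. The diagonal torus covers, but only its identity fixes $A$. This is a contradiction.

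Now let $k=n$, so that $G=\SL(V)=\PGL(V)$. Suppose that $2\leq a\leq n-2$. Then the set of $2$-spaces is admissible. For $n\geq5$ it has a base of size at most $\lceil n/2\rceil+2$ \cite{FGP,MR}. This contradicts Lemma~\ref{lem:cover}(i) if $n\geq6$. It also does so if $n=5$, since then we may take $a=2$ by duality. If $n=4$, consider $A$, a complement, and the graphs of two isomorphisms between them. Their stabilizer is the image in $\PGL_2(q)$ of the centralizer of an arbitrary invertible matrix. Both $q$ and $q+1$ occur as its order, which is impossible.

By duality, we may therefore assume that $A=\la v\ra$. The stabilizer of $A$ and $n-1$ further independent points is a torus, so $|\Delta|$ is prime to the characteristic $p$. By Lemma~\ref{lem:levi}(i), $H$ contains all elations with center $A$.

Let $W\supset A$ be a hyperplane. The group $T$ of perspectivities with axis $W$ is the stabilizer of a frame of $W$. Such a frame has $n$ points and may include $A$, so $T$ covers. The elation subgroup $E\cong W$ of $T$ is the translation group of the affine space complementary to $W$. We claim that $E\leq K$.

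Otherwise $K\cap E$ lies in a subgroup $E_0$ of index $p$ in $E$. Since $E_0\supseteq A$, it contains an $\FF_q$-hyperplane $W_0\supseteq A$ of $W$. By the Schur--Zassenhaus theorem, the centers of the homologies in $K\cap T$ lie in one $E_0$-orbit. As $\dim W_0\geq2$, some linear map $g$ is trivial on $V/W_0$ and moves $A$. Take $t\in E\setminus E_0$. Then $K\cap K^{gt}\cap T$ contains no homology, so it is a $p$-group. Completing $A,A^g$ to a frame of $W$, we see from Lemma~\ref{lem:cover}(i) that this group is transitive on $\Delta$. This contradiction proves the claim.

The normal $p$-subgroup $E$ of $K\cap T$ acts trivially on $\Delta$, so $E\leq H$. As $W$ varies, these groups generate the stabilizer of the vector $v$ in $\SL(V)$. Hence $G/H\cong(V\setminus\{0\})/C$ for some $C\leq\FF_q^\times$. An element of $N$ sends $Cx$ to $\lambda(x)Cx$, with $\lambda(x)\in\FF_q^\times/C$. Matching it on the triples $x,y,x+y$ shows that $\lambda$ is constant. Matching it on a basis gives $\lambda^n=1$, so $\lambda=1$. Thus $N=1$, a contradiction.
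\end{proof}

\section{The groups $\PSL_n(2)$}\label{sec:two}

In this section, we show that $\PSL_n(2)=\GL_n(2)$ is totally $3$-closed for $n\geq5$.

\subsection{Irreducible subgroups}

\begin{lemma}\label{lem:irred-two}
Let $d\geq5$, and let $M$ be an irreducible maximal subgroup of $G=\GL_d(2)$. Then $b(G,M)\leq3$, and $G/M$ is $3$-closed.
\end{lemma}

\begin{proof}
Suppose first that $M=\Sp_d(2)$. Let $\omega$ be a primitive element of $F=\FF_{2^{d/2}}$. On $F^2$, consider the nondegenerate alternating forms
\[B_1=\Tr(xy'+x'y),\quad B_2=\Tr\bigl(\omega(xy'+x'y)\bigr),\quad B_3=\Tr(xy'^2+x'y^2).\]
An element preserving $B_1$ and $B_2$ lies in $\SL_2(F)$. Since $d/2\geq3$, the term $xy'^2$ is the only component of $B_3$ of its semilinear type. So an element preserving all three forms is diagonal, with entries satisfying $\lambda\mu=\lambda\mu^2=1$, and is trivial. The graph automorphism inverts Gram matrices, so it replaces $B_1^{-1}B_2$ by a conjugate of its inverse. As $\omega$ and $\omega^{-1}$ have different minimal polynomials, it is not in the $2$-closure.

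In the other cases, it suffices to show that \eqref{eq:count} is less than $1$ for the group $X=GN_{\Aut(G)}(M)$. If $d=5$ or $7$, then $M$ is a Singer normalizer. The stabilizer in $X$ has order $2d(2^d-1)$, and each class of prime order elements meeting it has size at least $2^{d(d+1)/2-2}$. This is enough.

If $d=6$, there are three possibilities for $M$. The table gives the number of elements of the stabilizer in $X$ in each class. Its columns are the involutions $x$ with $x-1$ of rank $1,2,3$, the elements of order $3$ with $x-1$ of rank $2,6$, the two classes of outer involutions, and all other classes together.
{\small
\[
\begin{array}{c|rrrrrrrr}
|C|&1953&136710&234360&333312&111104&13888&874944&>5\cdot10^6\\ \hline
\GL_3(2)\wr S_2&42&441&168&112&0&168&784&5536\\
\GammaL_3(4)&0&315&1080&672&674&280&3024&21216\\
\GammaL_2(8)&0&0&63&0&56&7&441&2694
\end{array}
\]}
In each row, \eqref{eq:count} is less than $0.6$.

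Let $d\geq8$, and put $t=1/2-3/d$. By Proposition~\ref{prop:quoted}(iii), \eqref{eq:count} is at most $\sum_C|C|^{-t}/(r_C-1)$. Let $s$ be the rank of $x-1$. The centralizer orders give the following bounds.
\begin{enumerate}
\item[(a)] There is one class of inner involutions for each $1\leq s\leq d/2$, of size at least $\frac{15}{16}2^{2s(d-s)}$.
\item[(b)] There are at most two classes of outer involutions, of sizes at least $2^{d(d-1)/2-2}$ and $2^{d(d+1)/2-2}$.
\item[(c)] There is one class of elements of order $3$ for each even $s\geq2$, of size at least $2^{2s(d-s)+s^2/2-2}\geq2^{sd/2-2}$.
\item[(d)] For each $s\geq3$ there are at most $2^{s-2}$ classes with $r_C\geq5$, each of size at least $2^{2s(d-s)+2s^2/3-2}\geq2^{2sd/3-2}$. If $d=8$, then $\sum1/(r_C-1)<2$ over all these classes, and each has size at least $2^{34}$.
\end{enumerate}
We sum directly for $d=8,9$ and by geometric series for $d\geq10$. The four contributions are at most
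\[
\begin{array}{c|cccc}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}\\ \hline
d=8&0.57&0.16&0.14&0.11\\
d=9&0.23&0.03&0.03&0.56\\
d\geq10&0.35&0.01&0.23&0.31
\end{array}
\]
Each row has sum less than $1$.
\end{proof}

\begin{lemma}\label{lem:small-two}
An irreducible subgroup of $\GL_d(2)$ has three conjugates with trivial intersection, unless it is $\GL_d(2)$ with $d\geq2$, or $C_3$ with $d=2$, or $A_7$ or $S_6$ with $d=4$.

Some three conjugates of $S_6$ meet in a subgroup $A_4$. Some three meet in a subgroup $S_3$ that has a regular orbit on $j$-spaces for $j=1,2,3$.
\end{lemma}

\begin{proof}
For $d\geq5$, use Lemma~\ref{lem:irred-two}. For $d=3$, a proper irreducible subgroup lies in a point stabilizer of $\PSL_2(7)$ on the projective line.

Let $d=4$, and identify $\GL_4(2)$ with $A_8$. Then $S_6$ is the stabilizer of a $2$-set. The sets $\{1,2\},\{2,3\},\{3,4\}$ have stabilizer $A_4$. The sets $\{1,2\},\{2,3\},\{4,5\}$ have stabilizer $\la(678),(45)(67)\ra\cong S_3$. This acts on $\FF_4^2$ by scalars and a field automorphism. Its nonidentity elements together fix $9$ of the $15$ points, $9$ of the $15$ hyperplanes, and at most $5+3\cdot7$ of the $35$ two-dimensional subspaces.

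From the maximal subgroups of $A_8$, $A_7$, and $S_6$, any other proper irreducible subgroup fixes a $3$-set, or lies in a subgroup $A_6$, $\PGL_2(5)$, or $S_3\wr S_2$ of $S_6$. The sets $\{1,2,3\},\{1,4,5\},\{2,4,6\}$ have trivial stabilizer, as do three disjoint ordered pairs. Each of the last two groups has a conjugate in the stabilizer of $\{1,2\}$ that meets the above $A_4$ in a subgroup of prime order. A suitable conjugate in the stabilizer of $\{2,3\}$ meets $A_4$ in a different such subgroup. Any conjugate in the stabilizer of $\{3,4\}$ completes the triple.
\end{proof}

\subsection{Reducible subgroups}

Let $G=\GL(V)=\GL_n(2)$ with $n\geq5$, and suppose that $(H,K)$ is $3$-critical. By Lemma~\ref{lem:irred-two}, $K$ is reducible. Let $P=QL$ be the stabilizer of a composition series of $V$ for $K$, where
\[V=V_1\oplus\dots\oplus V_r,\qquad L=\prod_i\GL(V_i),\qquad d_i=\dim V_i.\]
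Let $K_i$ be the projection of $\bK$ to $\GL(V_i)$, and put $R_i=\bK\cap\GL(V_i)\trianglelefteq K_i$.

Choose linear maps between distinct $V_i$, at most one for each pair, so that they form no oriented cycle. Their sum is $u-1$, where $u$ lies in the radical of a parabolic subgroup with Levi factor $L$. By Lemma~\ref{lem:levi}, for all $a,b\in L$ the group
\begin{equation}\label{eq:D}
D=\{x\in\bK\cap\bK^a\cap\bK^b: x\text{ commutes with the chosen maps}\}
\end{equation}
covers. It fixes the kernels and images of these maps and of their composites.

Call an index $j$ \emph{rigid} if $\bK\cap\bK^a\cap\bK^b$ is trivial on $V_j$ for some $a,b\in L$. Call $j$ \emph{free} if $R_j=K_j$, and this group is $\GL(V_j)$ with $d_j\geq3$, or $A_7$ with $d_j=4$.

Suppose that $K_j$ is one of these simple groups and $R_j=1$. For $a\in K_j$, an element of $\bK\cap\bK^a$ has its commutator with $a^{-1}$ in $R_j$, so it centralizes $a$. Taking generators $a,b$ of $K_j$, we see that $j$ is rigid. By Lemma~\ref{lem:small-two}, every index $j$ is therefore rigid or free, or has $d_j=2$, or has $d_j=4$ and $K_j=S_6$.

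\begin{lemma}\label{lem:support}
Let $J$ be a set of at least two indices such that $K\cap\prod_{i\notin J}\GL(V_i)$ is trivial on $\Delta$, and put $d=\max_{i\in J}d_i$. Then $d\geq3$. Among the indices $j\in J$ with $d_j=d$, none is rigid and at least one is free.
\end{lemma}

\begin{proof}
No group \eqref{eq:D} can be trivial on all $V_i$ with $i\in J$. If $j\in J$ is rigid and $d_j=d$, then injections $V_i\to V_j$ for $i\in J\setminus\{j\}$ give such a group. In particular $d\geq2$. If $d=2$, then $r\geq3$ because $n\geq5$. Rank one maps between all pairs of factors then make $D$ fix two distinct points in each factor of dimension $2$, which is again impossible.

If no index of dimension $d$ in $J$ is free, then $d=4$ and $K_i=S_6$ for all these indices. Choose $a,b$ to produce the group $S_3$ of Lemma~\ref{lem:small-two} on each of them, and let $j$ be one of them. For $i\in J\setminus\{j\}$, take a map $V_i\to V_j$ of rank $\min(d_i,3)$. Choose its image, and its kernel if $d_i=4$, in regular orbits of these groups. Then $D$ is trivial on all $V_i$ with $i\in J$, a contradiction.
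\end{proof}

\begin{proposition}\label{prop:QinH}
We have $Q\leq H$.
\end{proposition}

\begin{proof}
Suppose not. Then $\bH=\bK$, and $K\cap Q$ induces a transitive normal $2$-subgroup $T$ of the primitive group $K^\Delta$. So $T$ is regular and is a chief factor of $K$. The group $Q$ has a $P$-invariant central series whose factors are modules $\Hom(V_\alpha,V_\beta)$ with $\alpha\neq\beta$. Fix $\alpha,\beta$ such that $T$ is a composition factor of this module.

Let $I$ be the set of free indices with $d_i\geq4$, and put $S=\prod_{i\in I}R_i$. For $i\in I$, the cohomology $H^1(R_i,-)$ vanishes on $V_i$ and its dual. For $\GL(V_i)$ see \cite{Bell}; for $A_7$ these modules lie outside the principal block. Hence each factor of the series is a semisimple $S$-module with vanishing $H^1$.

We claim that $S\leq H$ after replacing $L$ by a $Q$-conjugate. Let $Q_1>Q_2$ be consecutive terms of the series, and suppose that $H_1=H\cap SQ_1$ maps onto $S$. This holds for $Q_1=Q$. Modulo $(H\cap Q_1)Q_2$, the groups $H_1$ and $S$ are complements to a module isomorphic to a direct summand of $Q_1/Q_2$. They are therefore conjugate under $Q_1$. After conjugating $L$, the group $H\cap SQ_2$ maps onto $S$, and the claim follows by induction.

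Since $\bK$ covers, $S$ is trivial on $\Delta$ and centralizes $T$. Thus $\alpha$ and $\beta$ lie in the complement $J$ of $I$, and Lemma~\ref{lem:support} applies to $J$. It shows that the largest dimension in $J$ is $3$, and that all indices of dimension $3$ in $J$ are free. Let $j$ be any one of them. From now on, the chosen maps include injections $V_i\to V_j$ for all $i\in J\setminus\{j\}$. Then the action of $K\cap D$ on $\Delta$ factors through its action on $V_j$. In particular $|\Delta|\leq8$. The rest of the argument is symmetric in $\alpha,\beta$, so assume that $d_\alpha\leq d_\beta$.

Suppose that $d_\beta=3$, and take $j=\beta$. The module $\Hom(V_\alpha,V_\beta)$ is irreducible, so $d_\alpha=1$ and $|\Delta|=8$. As $n\geq5$, there is a third index $\gamma$. Maps $V_\alpha\to V_j$ and $V_\alpha\to V_\gamma\to V_j$ make $D$ fix two distinct points of $V_j$. This gives $|\Delta|\leq4$, a contradiction.

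Suppose that $d_\beta=2$, and add a rank one map $V_\alpha\to V_\beta$. If $d_\alpha=2$, we can make $D$ fix two opposite flags of $V_j$, so $|\Delta|=1$. If $d_\alpha=1$, we can make it fix a flag and a point outside the plane of that flag, so $|\Delta|\leq2$. But in this case $\Hom(V_\alpha,V_\beta)$ is irreducible of order $4$.

Hence $d_\alpha=d_\beta=1$ and $|\Delta|=2$. If there is a fourth index $\gamma$, then maps $V_\alpha\to V_j$, $V_\beta\to V_j$, and $V_\alpha\to V_\gamma\to V_j$ make $D$ fix a basis of $V_j$. So $r=3$ and $L=\GL_3(2)$. The group $K\cap L$ has a subgroup of index $2$, so it is reducible on $V_j$. If it fixes a point, choose the images of $V_\alpha$ and $V_\beta$ to complete that point to a basis. If it fixes a plane, argue dually with maps from $V_j$ onto $V_\alpha$ and $V_\beta$. In both cases $K\cap D=1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:two}
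For $n\geq5$, the group $\PSL_n(2)$ is totally $3$-closed.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:known}, \ref{lem:subspace}, and~\ref{lem:irred-two}, we need only exclude a $3$-critical pair as above. We know that $Q\leq H$. Put $J=\{i:\GL(V_i)\nleq H\}$. The factors outside $J$ are trivial on $\Delta$, so $J\neq\emptyset$. For $i\in J$, Lemma~\ref{lem:cover}(ii) applied to $Q\GL(V_i)$ shows that $R_i$ is transitive on $\Delta$.

Suppose that $|J|\geq2$. By Lemma~\ref{lem:support}, some $j\in J$ of largest dimension is free. Let $i\in J\setminus\{j\}$. Two commuting transitive groups are regular and isomorphic, and each is the centralizer of the other. So $R_i$ has the nonabelian simple quotient $R_j$, and $J=\{i,j\}$. As $d_i\leq d_j$, it follows that $d_i=d_j$ and $K_i=R_i\cong R_j$. Moreover, $H\cap(R_i\times R_j)$ is the graph of an isomorphism $\theta:R_i\to R_j$.

Applying \eqref{eq:D} to a rank one map $V_i\to V_j$ gives $R_j=A^\theta B$, where $A$ is a hyperplane stabilizer and $B$ is a point stabilizer. If $R_j=\GL(V_j)$, then $A^\theta$ is reducible, so it is not transitive on points. If $R_j=A_7$, both factors have index $15$, but $15^2\nmid|A_7|$. Both cases are impossible.

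Thus $J=\{j\}$, the index $j$ is not rigid, and $\Delta=K_j/H_j$ with $H_j=H\cap K_j$. The set of points of $V$ is admissible, so $H_j$ and $K_j$ have the same orbits on $V_j\times V_j$. This excludes $d_j=2$. If $K_j=S_6$, the orbit lengths $120$ and $90$ force $H_j=A_6$. Then the group $A_4$ of Lemma~\ref{lem:small-two} is intransitive on $\Delta$, contrary to \eqref{eq:D}. So $j$ is free, and $H_j$ is $2$-transitive on points. By \cite[Theorem~I]{CK}, we have $d_j=4$, $K_j=A_8$, $H_j=A_7$, and $|\Delta|=8$.

The set of $4$-spaces is admissible by Lemma~\ref{lem:levi}. If $n\geq6$, so is the set of $2$-spaces. But the stabilizer in $K_j$ of two complementary $2$-spaces has order $36$, which is not divisible by $8$.

So $n=5$, and by duality $G/K$ is the set of $31$ points. The group $N^\Delta$ is nontrivial and normalized by $A_8$. Hence the derived group $N'$ is a subdirect subgroup of $A_8^{31}$, and so a product of full diagonal strips. As $G/K$ is primitive, $N'\cong A_8$ or $N'=A_8^{31}$. In the first case $G$ centralizes $N'$, since $|G|>|S_8|$. This is absurd, as $K$ and $N'$ both induce $A_8$ on $\Delta$. In the second case, the stabilizer in $G$ of three independent points is transitive on the product of their fibers. But it has order $384<8^3$.
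\end{proof}

\section{The $\PSU_3(q)$ classification}\label{sec:unitary}

\begin{theorem}\label{thm:unitary}
For $q\geq3$, the group $G=\PSU_3(q)$ is totally $3$-closed if and only if $q\neq5$.
\end{theorem}

\begin{proof}
Let $q\neq5$. By Section~\ref{sec:prelim}, it suffices to show that each primitive action is $3$-closed and has a base of size at most three. For irreducible stabilizers this follows from Proposition~\ref{prop:quoted}(ii), except for $\PSL_2(7)<\PSU_3(3)$. That action has subdegrees $1,7,7,21$, and the outer automorphism interchanges the suborbits of length $7$. The last suborbit is the flag set of the Fano plane, on which $\PSL_2(7)$ has a base of size two. So both assertions hold here too.

For isotropic and nonisotropic points, let $\tau$ be a primitive element of $\FF_{q^2}$. Consider the Hermitian matrix with $h_{12}=h_{23}=1$, $h_{31}=\tau$, and all diagonal entries $0$ or all $1$. Its determinant is $\tau+\tau^q$ or $-(\tau-1)^{q+1}$, so it is the Gram matrix of a basis. The class of $h_{12}h_{23}h_{31}$ in $\FF_{q^2}^\times/\FF_q^\times$ depends only on the three points. No nontrivial automorphism of $\FF_{q^2}$ fixes this class. Hence an element of $\Aut(G)$ fixing the three points is diagonal, with $\lambda_i\lambda_j^q=1$ for $i\neq j$. It is therefore trivial.

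Let $q=5$, and let $G$ act on the Hoffman--Singleton graph. It has rank $3$, and index $2$ in the automorphism group $X$ of the graph. Take nonadjacent vertices $x,y$, with common neighbor $z$. Then $G_{x,y}\cong A_5$, and its elements of orders $2,3,5$ fix $10,5,5$ vertices. It therefore has
\[(50+15\cdot10+20\cdot5+24\cdot5)/60=7\]
orbits on vertices. The group $X_{x,y}$ preserves each of the three vertices $x,y,z$, the three sets of their other neighbors, and the set of the remaining $30$ vertices. So it has the same orbits. As the graph has no triangles, $X$ and $G$ have the same orbits on triples.
\end{proof}

\section{The groups $\PSp_6(p)$ and $\PSp_{10}(p)$}\label{sec:sp}

Here $p$ is an odd prime, all spaces are over $\FF_p$, and $B$ is the symplectic form. A \emph{plane} is a subspace of dimension $2$. We work with full preimages in the symplectic group, so $-1$ lies in every stabilizer. For $z\neq0$, let $Z_z$ be the group of order $p$ of transvections with center $\la z\ra$.

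\subsection{Triples with small stabilizer}

\begin{lemma}\label{lem:planes}
\begin{enumerate}
\item[\textup{(i)}] Let $s$ be a nondegenerate binary quadratic form. A symplectic space of dimension at least $6$ contains three nondegenerate planes that span a nondegenerate $6$-space $Y$ and have stabilizer $\SO(s)\times\Sp(Y^\perp)$. Here $Y$ is the sum of three natural $\SO(s)$-modules.
\item[\textup{(ii)}] The group $\PSp_{10}(p)$ has a base of three nondegenerate $4$-spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be nondegenerate. Let $\varphi_1,\varphi_2:A\to A^\perp$ map onto totally isotropic subspaces that are perfectly paired by $B$. Their graphs are nondegenerate. The stabilizer of $A$ and both graphs acts on their span as the group of $g\in\Sp(A)$ preserving the form $\beta(x,y)=B(\varphi_1x,\varphi_2y)$. For (i), let $\beta$ be the polar form of $s$.

For (ii), let $\dim A=4$ and $\beta(x,y)=B(\eta x,y)$, where $\eta$ is nilpotent of rank $3$ and $\ker\eta^2$ is nondegenerate. Then $g$ commutes with $\eta$ and its adjoint, so it is a polynomial in each. If $g$ were not scalar, we would get $\ker\eta^i=(\ker\eta^{4-i})^\perp$ for some $1\leq i\leq3$. This contradicts the choice of $\ker\eta^2$.
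\end{proof}

\begin{lemma}\label{lem:algebra}
Let $E$ be a commutative semisimple algebra of self-adjoint operators on $W=\Lambda\oplus\Lambda^*$ that preserves the Lagrangians $\Lambda,\Lambda^*$. Let $M$ be its normalizer in $\GSp(W)$. Let $X:\Lambda^*\to\Lambda$ and $Y:\Lambda\to\Lambda^*$ be symmetric maps that lie in $[E,\End W]$ when extended by zero. Suppose that the images of the maps $[e,X]$, $e\in E$, generate the $E$-module $\Lambda$, and that those of the maps $[e,Y]$ generate $\Lambda^*$. Then $M\cap M^{1+X}\cap M^{1+Y}$ fixes $\Lambda$ and $\Lambda^*$, and commutes with $X$ and $Y$.
\end{lemma}

\begin{proof}
We have $E^{1+X}=\{e+[e,X]:e\in E\}$. The radical of the algebra generated by $E$ and $E^{1+X}$ is the bimodule generated by the maps $[e,X]$, and its image is $\Lambda$. So an element $g$ of the intersection fixes $\Lambda$, and similarly $\Lambda^*$. Comparing blocks in $(e+[e,X])^g\in E^{1+X}$ shows that $X^g-X$ centralizes $E$. It also lies in $[E,\End W]$, so it is zero. The same argument applies to $Y$.
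\end{proof}

\begin{proposition}\label{prop:sp-irred}
Let $m\in\{3,5\}$, and let $M$ be the normalizer in $\PGSp_{2m}(p)$ of an irreducible maximal subgroup of $G=\PSp_{2m}(p)$. Then some three $G$-conjugates of $M$ meet trivially.
\end{proposition}

\begin{proof}
The class $\mathcal S$ is covered by Proposition~\ref{prop:quoted}(ii). The other types are $\Sp_2(p)\wr S_m$, $\Sp_2(p^m)$, $\GL_m(p)$, $\GU_m(p)$, and $\Sp_2(p)\otimes\Or_m(p)$. Put $F=\FF_{p^m}$.

For the first two types we use Lemma~\ref{lem:algebra}. Let $\mu$ be the multiplier of an element of the intersection. If $E=\FF_p^m$, let $X$ have zero diagonal and all other entries $1$. The element is monomial on $\Lambda$, with entries satisfying $\lambda_i\lambda_j=\mu$ for $i\neq j$. So it is a scalar times a permutation matrix. The permutation is trivial if $Y$ is the adjacency matrix of a path, with the sign of one end edge changed.

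If $E=F$, identify $\Lambda$ and $\Lambda^*$ with $F$ by the trace form. Take $X(x)=x^p+x^{1/p}$ and $Y(x)=cx^p+(cx)^{1/p}$, where $c\notin\FF_p$. The element acts on $\Lambda$ as $x\mapsto\lambda x^\sigma$. Commuting with $X$ gives $\lambda^{1+p}=\mu$, so $\lambda\in\FF_p$ as $m$ is odd. Commuting with $Y$ then gives $c^\sigma=c$, so $\sigma=1$.

For the next two types, take the space $F^2$ with the form $\Tr\det$. Then $M$ is the stabilizer of $\{\pm\theta\}$, where $\theta=\left(\begin{smallmatrix}0&c\\1&0\end{smallmatrix}\right)$ and $c\in\FF_p^\times$. Let $\theta'$ be the conjugate of $\theta$ by $\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$. Then $\kappa=\theta\theta'+\theta'\theta=2c-y^2$, and we choose $y\in F$ with $\kappa^2\notin\FF_p$. An element stabilizing $\{\pm\theta\}$ and $\{\pm\theta'\}$ commutes with $\kappa^2$, so it is $F$-linear. Thus the intersection of the two conjugates embeds in $\PGL_2(F)\cong\SO_3(F)$. There it fixes two nonorthogonal nonsingular points spanning a nondegenerate plane, so it has order at most $2$. Since $M$ is core-free, some third conjugate meets it trivially.

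For the last type, $M=\PGL_2(p)\times\SO_m(p)$ has order less than $p^{3+m(m-1)/2}$. The $p^{m-1}$ reflections of $\Or_m(p)$ give elements of a $G$-class of size greater than $p^{4m-4}$. For every other element of prime order, all eigenspaces have codimension at least $\min(m,4)$, and the $G$-class has size at least $p^{6m-6}/4$. So \eqref{eq:count} is at most $p^{-10}+16p^{-6}<1$.
\end{proof}

\begin{lemma}\label{lem:sp-factor}
Let $\dim W\in\{4,6,8\}$, and let $M$ be a nonparabolic maximal subgroup of $\Sp(W)$. If $\dim W=8$, assume that $M$ is irreducible. For each $e\in\{1,2\}$, some three conjugates of $M$ and the stabilizer of a totally isotropic $e$-space meet in $\{\pm1\}$.
\end{lemma}

\begin{proof}
Let $\dim W=6$. By Proposition~\ref{prop:sp-irred}, we may assume that $M$ fixes a nondegenerate plane. Lemma~\ref{lem:planes}(i), with $s$ anisotropic, gives an intersection consisting of scalars for an $\FF_{p^2}$-structure on $W$. Any totally isotropic $e$-space that is not an $\FF_{p^2}$-subspace will do.

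Let $\dim W=4f$ with $f\in\{1,2\}$, and suppose that $M$ has type $\Sp_{2f}(p)\wr S_2$ or $\Sp_{2f}(p^2)$. Then $M$ normalizes a two-dimensional algebra $E$ of self-adjoint operators. Write $F=\FF_{p^f}=\FF_p(\omega)$ with $\omega\neq0$. Put $\Lambda=E\otimes F$, and let $\beta$ be the $F$-bilinear polar form of the norm of $E$. We may take $W=\Lambda\oplus\Lambda$, with
\[B\bigl((x,y),(x',y')\bigr)=\Tr\bigl(\beta(x,y')-\beta(x',y)\bigr),\]
where $E$ acts naturally on the first summand and through its involution on the second. Apply Lemma~\ref{lem:algebra} with $X=1$ and $Y=\omega$. The intersection in $\Sp(W)$ is $F$-linear and lies in $\Or(\beta)$, acting diagonally.

For $e=1$, take $\la(x_1,x_2)\ra$, where $x_1,x_2$ is an $F$-basis of $\Lambda$. For $e=2$ and $f=1$, take the graph of a $\beta$-self-adjoint map with irreducible characteristic polynomial. Such a map exists because $\beta$ is a scaled trace form on $\FF_{p^2}$. For $e=f=2$, take $\la(x_1,0),(0,x_2)\ra$, where $x_1,x_2$ is an $F$-basis, $x_1$ is nonsingular, and $\beta(x_1,x_2)$ is nonzero of trace zero. In each case the stabilizer in $\Or(\beta)$ is $\{\pm1\}$.

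Consider the other subgroups in dimension $4$. For $p\geq5$, Proposition~\ref{prop:quoted}(ii) leaves the types $\GL_2(p)$ and $\GU_2(p)$. The argument with $\theta,\theta'$ above applies to them inside $\PSp_4(p)$. Indeed, at most $2(p-1)$ of the $(p^2-1)/2$ nonzero values of $y^2$ give $\kappa^2\in\FF_p$. For $p=3$, only $2^4{:}A_5$ remains. It is the stabilizer of one of the $27$ lines of a cubic surface. Three skew lines have stabilizer $S_3$ in $\PSp_4(3)$, with involutions in class $2B$. Its elements of orders $3$ and $2$ fix at most $13$ and $4$ of the $40$ totally isotropic $e$-spaces, and $13+3\cdot4<40$.

Consider finally the other subgroups in dimension $8$, and choose the three conjugates and the $e$-space at random. Let $\varepsilon_C$ be the proportion of totally isotropic $e$-spaces fixed by an element of a class $C$ of $\PSp_8(p)$. By Proposition~\ref{prop:quoted}(iii), the probability of failure is at most $\sum_C|C|^{-1/8}\varepsilon_C/(r_C-1)$. A point that is not fixed lies on at most one fixed plane, so $\varepsilon_C$ exceeds the proportion of fixed points by at most $p^{-5}$. Let $\nu$ be the least codimension of an eigenspace over $\overline{\FF}_p$. The centralizer orders give
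\[
\begin{array}{c|ccc|c}
\nu&\sum1/(r_C-1)\leq&|C|\geq&\varepsilon_C\leq&\text{contribution}\leq\\ \hline
1&1&(p^8-1)/2&p^{-1}+p^{-5}&0.13\\
2,3&p+7&p^{12}&p^{-2}+2p^{-5}&0.24\\
\geq4&p^4&p^{16}/2&3p^{-4}&0.37
\end{array}
\]
The second row consists of one class of involutions, at most six unipotent classes, and at most $p$ other semisimple classes. For the third row these numbers are two, at most $32$, and at most $p^4$. The total is less than $1$.
\end{proof}

\subsection{Critical pairs}

Let $G=\PSp(V)$, where $\dim V=2m$ and $m\in\{3,5\}$, and suppose that $(H,K)$ is $3$-critical. By Proposition~\ref{prop:sp-irred} and Lemma~\ref{lem:planes}(ii), $K$ is reducible, and it fixes no nondegenerate $4$-space if $m=5$.

Suppose that $K$ fixes a totally isotropic subspace $U\neq0$. Write $V=(U\oplus A)\perp W$ with $A\cong U^*$, so that the stabilizer $P=QL$ of $U$ has $L=\GL(A)\times\Sp(W)$. The exponential map identifies $Q$, as an $L$-set, with the set of pairs $(s,\varphi)$, where $s$ is a quadratic form on $A$ and $\varphi\in\Hom(A,W)$. Put
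\[D(s,\varphi)=\{(g,h)\in L:g\text{ preserves }s,\ h\varphi=\varphi g\}.\]
By Lemma~\ref{lem:levi},
\begin{equation}\label{eq:sp}
\bK\cap\bK^a\cap\bK^b\cap D(s,\varphi)\quad\text{covers for all }a,b\in L.
\end{equation}

\begin{proposition}\label{prop:isotropic}
We have $\dim U\leq(m-1)/2$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\dim U=m$.} Take $s$ nondegenerate, so that $D(s,0)=\pm\SO_m(p)$. Suppose that $\bK$ is reducible on $A$. By varying $s,a,b$, we can make the group in \eqref{eq:sp} fix any three independent points $\la x_i\ra$ of the quadratic space. According to the dimension of the invariant subspace, use these points, the three planes they span, or the orthogonal complements of either family. Take $x_1$ nonsingular and $x_2,x_3\notin x_1^\perp$. Then the group acts as $\pm1$ on $Y=\la x_1,x_2,x_3\ra$, which is a contradiction if $m=3$. If $m=5$, the pointwise stabilizer of $Y$ is $\Or_2^\pm(p)$ when $Y$ is nondegenerate, and has order $p$ when $Y^\perp$ is totally singular. These orders are coprime, a contradiction.

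So $\bK$ is irreducible. By Proposition~\ref{prop:quoted}(ii) and \eqref{eq:sp}, it contains $\SL(A)$, and hence is irreducible on $Q$. If $Q\nleq H$, then $|\Delta|=|Q|>|\SO_m(p)|$, which is impossible. So $Q\leq H$. Apply Lemma~\ref{lem:cover}(i) to two Lagrangians meeting $U$ in prescribed points. It shows that $\bH$ is $2$-transitive on the points of $U$. Thus $\SL(A)\leq H$ by \cite[Theorem~I]{CK}, and $D(s,0)\leq H$, a contradiction.

\emph{Case 2: $m=3$ and $\dim U=2$.} If $\varphi$ is bijective, then $D(s,\varphi)\cong\SO(s)$. So $|\Delta|$ divides both $(p-1)/2$ and $(p+1)/2$, which is impossible.

\emph{Case 3: $m=5$ and $\dim U=3$.} Take $s$ nondegenerate, and $\varphi$ injective with image $z^\perp\cap W$, where $0\neq z\in W$. Then $D(s,\varphi)/\{\pm1\}$ is an extension of $Z_z$ by the stabilizer in $\SO(s)$ of the vector $\varphi^{-1}z$. Its order can be $p(p+1)$ or $p^2$. Hence $|\Delta|=p$, and $Z_z$ lies in $K$ and is transitive on $\Delta$. As $z$ is arbitrary, $\Sp_4(p)$ acts transitively on $p$ points, which is impossible.

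\emph{Case 4: $m=5$ and $\dim U=4$.} Take $s$ nondegenerate, and $\varphi$ surjective with kernel $Y$. Then $D=D(s,\varphi)$ is the group of $g\in\Or(s)$ that fix $Y$ and have determinant $1$ on $A/Y$. With $Y$ nondegenerate, $|D|/2$ can be $(p-1)^2$ or $(p+1)^2$. With $s|_Y$ of rank one, $|D|/2=2p^2$. Hence $|\Delta|=2$ and $Q\leq H$.

In the rank one case, $D$ has a Sylow $2$-subgroup $\la-1,t\ra$, where $t\in\GL(A)$ is the reflection in a nonsingular vector of $Y$. The element $t$ has $p$ conjugates in $D$, and they generate a dihedral group of order $2p$. By \eqref{eq:sp}, $\bK\cap\bK^a$ contains one of them for each $a\in D$. So $\bK$ contains at least two of them, and hence contains $t$. The same holds for every $L$-conjugate of $(s,\varphi)$. Therefore $\SL(A)\leq\bK$, and $\SL(A)\leq H$ since $|\Delta|=2$.

Now write $W^\perp=(E\oplus E^*)\otimes\FF_p^2$, where $\dim E=2$, the first factor has its hyperbolic symmetric form, and the second is symplectic. Take distinct points $\ell_1,\ell_2,\ell_3$ of $\FF_p^2$, arranged so that $U=(E\oplus E^*)\otimes\ell_1$. For bases $y_2,y_3$ of $E^*$ and $w_2,w_3$ of $W$, put
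\[U_i=\bigl((E\oplus\la y_i\ra)\otimes\ell_i\bigr)\oplus\la w_i\ra\qquad(i=2,3).\]
These are totally isotropic $4$-spaces. Each of $U,U_2,U_3$ meets the sum of the other two in the corresponding plane $E\otimes\ell_i$. An element fixing $U,U_2,U_3$ therefore has the same determinant on these three planes. As $U/(E\otimes\ell_1)$ is dual to $E\otimes\ell_2$, it has determinant $1$ on $U$. It also fixes $U_i\cap U^\perp=\la w_i\ra$.

Put $R=\bK\cap\Sp(W)$. By Lemma~\ref{lem:cover}(i), the intersection of $R$ with every split torus of $\Sp(W)$ is transitive on $\Delta$. On the other hand, $-1_W$ is trivial on $\Delta$, because $-1_A\in\SL(A)$. This is a contradiction for $p=3$. For $p\geq5$, the $p(p+1)/2$ split tori of $\PSL_2(p)$ meet pairwise trivially, so $R$ has index less than $p-1$ in $\SL_2(p)$. Thus $R=\SL_2(p)$, which has no subgroup of index $2$.
\end{proof}

\begin{theorem}\label{thm:sp}
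For every odd prime $p$, the groups $\PSp_6(p)$ and $\PSp_{10}(p)$ are totally $3$-closed.
\end{theorem}

\begin{proof}
We begin with the primitive actions. By Proposition~\ref{prop:sp-irred}, only subspace actions remain. For these it suffices to find three subspaces fixed only by similarities with square multiplier. For totally isotropic subspaces, take $U_0\oplus\ell_i$, where $\ell_1,\ell_2,\ell_3$ are points of a nondegenerate plane orthogonal to $U_0$. For nondegenerate subspaces, take $A_0\perp\la e,f+w\ra$ with $w\in\{0,e',f'\}$, where $e,f$ and $e',f'$ are orthogonal hyperbolic pairs in $A_0^\perp$. In both cases, a similarity fixing the triple is scalar on a nondegenerate two-dimensional section. So its multiplier is a square.

It remains to exclude a $3$-critical pair. Let $U$ be a maximal $K$-invariant totally isotropic subspace. If $U\neq0$, keep the notation above.

If $U=0$, then $K$ fixes a nondegenerate plane $A$. In this case put $W=A^\perp$, $L=\Sp(A)\times\Sp(W)$, $Q=1$, and $\bK=K$. Let $\varphi:A\to W$ have totally isotropic image and adjoint $\varphi^*$. Then $u=\exp(\varphi-\varphi^*)\in\Sp(V)$ maps $A$ to the graph of $\varphi$. So $L\cap L^u=D(0,\varphi)$, and $u$ centralizes this group. Applying Lemma~\ref{lem:cover}(i) to $K^a$ and $K^{bu}$ shows that \eqref{eq:sp} holds for such $\varphi$, with $s=0$.

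In all cases $\dim A\leq2$ and $\dim W\in\{4,6,8\}$. The group $K_W$ induced by $\bK$ on $W$ fixes no nonzero totally isotropic subspace.

Suppose that $K_W\neq\Sp(W)$. If Lemma~\ref{lem:sp-factor} applies to a maximal overgroup of $K_W$, choose $\varphi$ injective with the image given by that lemma. Then \eqref{eq:sp} says that $\{\pm1\}$ covers, which is absurd. Otherwise $\dim W=8$, and $K_W$ fixes a nondegenerate plane $W_0$. Since $K$ fixes no nondegenerate $4$-space, $\dim A=1$.

In this situation, extend $W_0$ to a triple in $W$ as in Lemma~\ref{lem:planes}(i), using an anisotropic form. Take $s\neq0$, and let $\varphi$ have image $\la y+z\ra$, with $y\in Y$ and $z\in Y^\perp\cap W$ nonzero. The group in \eqref{eq:sp} then lies in $\pm Z_z$. So $|\Delta|=p$, and $Z_z$ lies in $K$ and is transitive on $\Delta$. Here $z$ can be any nonzero vector of $W_0^\perp\cap W$. Thus $\Sp_6(p)$ acts transitively on $p$ points, which is impossible.

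Hence $K_W=\Sp(W)$. As $\PSp(W)$ is not involved in $\GL(A)$, we have $\Sp(W)\leq\bK$. We claim that $\Sp(W)\leq H$ for a suitable choice of $L$.

If $Q\nleq H$, then $\bH=\bK$. By Sylow's theorem, we may choose $L$ so that $t=-1_W\in H$. By the Frattini argument, $C_H(t)$ maps onto $\bK$. It lies in $C_P(t)=C_Q(t)\GL(A)\times\Sp(W)$, so it contains $\Sp(W)$.

Suppose that $Q\leq H$. For each point $\la x\ra$ of $W$, there is a subspace in an admissible orbit whose stabilizer in $K$ fixes $\la x\ra$ in its action on $W$. If $U\neq0$, take the sum of $\la x\ra$ and a hyperplane of $U$. If $U=0$, take the graph of a map from $A$ onto $\la x\ra$. By Lemmas~\ref{lem:cover}(i) and~\ref{lem:known}(i), $H$ induces $\Sp(W)$ on $W$. The claim follows.

If $\dim A=1$ and $s\neq0$, then $D(s,0)=\pm\Sp(W)\leq H$, a contradiction. If $\dim A=2$, then for each nondegenerate binary form $s$ there is a covering group $\SO(s)\times\Sp(W_1)$ with $W_1\leq W$. If $U\neq0$, take $D(s,\varphi)$ with $\varphi$ onto a nondegenerate plane. If $U=0$, use Lemma~\ref{lem:planes}(i). The normal subgroup $\pm\Sp(W_1)$ lies in $H$. So $|\Delta|$ divides both $(p-1)/2$ and $(p+1)/2$, a final contradiction.
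\end{proof}

\section{Negative results and the proofs of the main theorems}\label{sec:negative}

The first obstruction adapts the central-vector argument of \cite{GYZ} to spaces with a form.

\begin{proposition}\label{prop:forms}
The simple groups $\PSU_n(q)$ with $n\geq5$, and $\mathrm P\Omega_n^\epsilon(q)$ with $n\geq6$ and $q$ odd if $n$ is odd, are not totally $3$-closed.
\end{proposition}

\begin{proof}
Let $S$ be $\SU(V)$ or $\Omega(V)$, with center $Z$. Let $\Sigma$ be the set of vectors of norm $1$, except that for $\SU_5(q)$ we take the nonzero isotropic vectors. The full isometry group acts on $\Sigma/Z$ with kernel $Z$. It suffices to find a nontrivial coset of $S$ in the isometry group that meets the pointwise stabilizer of every subspace $W$ spanned by three vectors of $\Sigma$. Such a coset lies in the $3$-closure.

In the unitary case, and in the orthogonal case with $q$ even, $W^\perp$ contains a vector of nonzero norm. Otherwise $W^\perp\leq W$, so $\dim W=3$ and $n\leq6$. If $n=6$, then $W=W^\perp$ contains no vector of norm $1$. If $n=5$, then all isotropic vectors of $W$ lie in the plane $W^\perp$. Both are impossible. Hence $W$ is fixed pointwise by unitary pseudoreflections of every nontrivial determinant, or by an orthogonal reflection, as required.

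In the orthogonal case with $q$ odd, put $R=W\cap W^\perp$. Then $\dim W^\perp/R\geq n-5$. If this dimension is at least $2$, then $W^\perp$ represents every nonzero value. Otherwise $n=6$, and $R^\perp/R=W/R\perp W^\perp/R$ is a plane whose isometry type depends only on $V$. Since $W/R$ represents $1$, the square class represented by $W^\perp$ does not depend on $W$. The reflections in vectors with norm in this class lie in one nontrivial coset of $S$.
\end{proof}

\begin{lemma}\label{lem:triple}
Let $q$ be odd, and let $U_1,U_2,U_3$ be totally isotropic subspaces of a symplectic space of dimension $2m$ over $\FF_q$. Put $c=\sum_i(m-\dim U_i)$. If $m>2c$, then some nondegenerate plane meets each $U_i$ nontrivially.
\end{lemma}

\begin{proof}
We use induction on $m$. Suppose that two of the subspaces meet, say $0\neq x\in U_1\cap U_2$. If $x\in U_3$ or $x\notin U_3^\perp$, a suitable plane through $x$ exists. Otherwise choose $y\in U_3^\perp$ with $B(x,y)\neq0$, and intersect the three subspaces with $\la x,y\ra^\perp$. Both $m$ and $c$ drop by one, so induction applies.

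Now let the subspaces meet pairwise trivially. The space $E$ of triples $u=(u_1,u_2,u_3)$ with $u_i\in U_i$ and $u_1+u_2+u_3=0$ has dimension at least $m-c>m/2$. The form $B(u_1,u_2')$ on $E$ is symmetric, since $B(u_3,u_3')=0$. It is nonzero, because otherwise the projections of $E$ to $U_1$ and $U_2$ would span a totally isotropic subspace of dimension greater than $m$. So $B(u_1,u_2)\neq0$ for some $u\in E$, and $\la u_1,u_2\ra$ is the required plane.
\end{proof}

\begin{proposition}\label{prop:sp-negative}
Let $G=\PSp_{2m}(q)$ be simple, with $m\geq2$. If $G$ is totally $3$-closed, then $q$ is an odd prime and $m\in\{3,5\}$.
\end{proposition}

\begin{proof}
Let $q$ be even. The set $G/\Omega_{2m}^-(q)$ is a double cover of the set of quadratic forms of minus type with polar form $B$. The involution $\zeta$ that swaps the two points of every fiber centralizes $G$, so $\zeta\notin G$. Any three of these forms agree on a subspace of dimension at least $2m-2\geq m$. This subspace is not totally singular, so the forms have a common value $c\neq0$ at some vector $v$. The map $x\mapsto x+c^{-1}B(x,v)v$ is a reflection for all three forms, so it agrees with $\zeta$ on their fibers. Thus $\zeta$ lies in the $3$-closure.

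Let $q$ be odd. By Witt's theorem, the orbit of a triple of points $\la x\ra,\la y\ra,\la z\ra$ is determined by its patterns of linear dependence and orthogonality and by the square class of $B(x,y)B(y,z)B(z,x)$. Field automorphisms preserve these data, so $q$ must be prime.

Suppose that $m$ is even or $m\geq7$, and put $e=2\lfloor m/2\rfloor$. Let $G$ act on the nonzero exterior products $u_1\wedge\dots\wedge u_e$ with $\la u_1,\dots,u_e\ra$ totally isotropic. This is an action of $G$ because $e$ is even. Negation centralizes $G$, so it is not in $G$. Given three totally isotropic $e$-spaces $U_i$, Lemma~\ref{lem:triple} applies with $c=0$ or $c=3$, and gives a plane $\Pi$. Then $U_i=(U_i\cap\Pi)\oplus(U_i\cap\Pi^\perp)$, with $\dim(U_i\cap\Pi)=1$. The isometry that is $-1$ on $\Pi$ and $1$ on $\Pi^\perp$ has determinant $-1$ on each $U_i$. So negation lies in the $3$-closure.
\end{proof}

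\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
We always have $k(G)\geq3$ by \cite{AIPT}. Part~(1) follows from Theorem~\ref{thm:two} for $n\geq5$, from \cite{GYZ} for $n=3$, and from $k(A_8)=7$ for $n=4$. Part~(3) follows from \cite[Theorem~1.1]{GYZ} and \cite[Theorems~1.1 and~1.2]{FGP}, using $\PSL_2(4)\cong\PSL_2(5)\cong A_5$ and $\PSL_2(9)\cong A_6$.

For part~(2), Theorem~\ref{thm:large} gives $k(G)\leq n+1$. Any $n$ projective points are independent or lie in a hyperplane, so they are fixed by linear maps of every determinant. Hence $\PGL_n(q)$ lies in the $n$-closure of $G$ on points, and $k(G)=n+1$ if $\gcd(n,q-1)>1$.

Let $\gcd(n,q-1)=1$. If $n=3$, then $k(G)=3$ exactly when $q$ is prime \cite[Theorem~1.1]{GYZ}. If $n\geq4$, then $k(G)\leq n$ by Theorem~\ref{thm:large}. Equality holds because $\GL_n(q)$ lies in the $(n-1)$-closure of $G$ on nonzero vectors \cite[Theorem~5.3]{GYZ}.
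\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{classical}}]
The linear groups, including $\Sp_4(2)'\cong\PSL_2(9)$, are covered by Theorem~\ref{main}. The unitary and orthogonal groups are covered by Theorem~\ref{thm:unitary} and Proposition~\ref{prop:forms}, since $\PSU_4(q)\cong\mathrm P\Omega_6^-(q)$. The symplectic groups are covered by Theorem~\ref{thm:sp} and Proposition~\ref{prop:sp-negative}.
\end{proof}

\end{document}
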